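\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{natbib}
\usepackage{mathptmx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dv}{d_{\mathrm{vol}}}

\title{Exact Uniform Convergence Rate of the Kernel Density Estimator\\ under an Arbitrary Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of the supremum distance between a kernel density estimator (KDE) and its expectation, for a single bandwidth $l$ and for the whole ray $[l,\infty)$. The answer is an explicit function of the masses that the sampling distribution gives to the cubes of side $l$, arranged in decreasing order. The upper and lower bounds agree up to a constant for every sample size and every confidence level. The upper bound holds for all distributions, and the lower bound only requires that the distribution not be concentrated in one ball of radius $l$. This closes the logarithmic gap in the volume dimension bounds of Kim, Shin, Rinaldo and Wasserman. Their logarithm is necessary for bounded densities on manifolds and absent in their example of an unbounded density. In the Gaussian regime we find the exact leading constant whenever the deviation concentrates. We also characterize the kernel tails for which the upper bound is valid; square integrability is necessary but narrowly insufficient. The two-sided bounds extend to derivatives of the KDE.
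\end{abstract}

\section{Introduction}
\label{sec:intro}

Given an i.i.d.\ sample $X_1,\dots,X_n$ from a Borel distribution $P$ on $\R^d$, a kernel $K$ and a bandwidth $h>0$, the kernel density estimator and its mean are
\[
\hat p_h(x)=\frac1{nh^d}\sum_{i=1}^nK\Big(\frac{x-X_i}{h}\Big),\qquad p_h(x)=\E[\hat p_h(x)].
\]
Both make sense when $P$ has no density. For this reason $p_h$ is a common target in clustering and topological inference, where the error analysis rests on a bound for $\|\hat p_h-p_h\|_\infty$.

For bounded densities the theory is mature. \citet{GG02} found the exact almost sure rate, and \citet{EM05} obtained bounds that are uniform in $h$. Finite-sample bounds covering densities on manifolds are due to \citet{Jiang17}, and \citet{WW20} treated irregular kernels on manifolds. Recently \citet{Portier26} gave location-adaptive bounds with explicit constants on the line, with a factor $\log(n/\delta)$.

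For general $P$, \citet{KSRW19} introduced the volume dimension $\dv$, the largest exponent at which the masses of small balls decay uniformly. Their main result (Theorem~12 there) says that, for small $l$ and $\epsilon\in(0,\dv)$, with probability at least $1-\delta$,
\begin{equation}\label{eq:old}
\sup_{h\ge l,\,x\in\X}|\hat p_h(x)-p_h(x)|\le C\bigg(\sqrt{\frac{\log(1/l)+\log(2/\delta)}{nl^{2d-\dv+\epsilon}}}+\frac{\log(1/l)+\log(2/\delta)}{nl^d}\bigg).
\end{equation}
One assumption on $P$ allows $\epsilon=0$. Under a second one, and when $nl^{\dv}\to\infty$, they prove an asymptotic lower bound of order $(nl^{2d-\dv})^{-1/2}$. So even under both assumptions a factor $\sqrt{\log(1/l)}$ is left undetermined.

The purpose of this paper is to find the true order. Let $q_1\ge q_2\ge\cdots$ be the masses of the cubes of a grid of side $l$. We show that
\begin{equation}\label{eq:new}
\E\sup_{h\ge l,\,x\in\R^d}|\hat p_h(x)-p_h(x)|\asymp\frac1{l^d}\min\bigg\{1,\ \frac1n\sup_{j\ge1}\frac{\log(ej)}{\log\big(1+\sqrt{\log(ej)/(nq_j)}\big)}\bigg\}
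\end{equation}
for all $n$, all $l$, and all $P$ that give mass at most $1/2$, say, to each ball of radius $l$. The constants depend only on $K$ and $d$. If $S=\sup_jq_j\log(ej)$ is at least $\log^2(en)/n$, the right side is of order $\sqrt{S/(nl^{2d})}$.

Our contributions are as follows.
\begin{enumerate}
\item We prove \eqref{eq:new}, together with matching bounds at every confidence level (Theorems~\ref{thm:upper} and~\ref{thm:lower}). Signed kernels and kernels of unbounded support are allowed.
\item We recover \eqref{eq:old} under its original hypotheses, with a smaller second term (Theorem~\ref{thm:vol}). Examples show that no function of $\dv$ alone can give the correct logarithmic factor.
\item We give a necessary and sufficient condition on a radial majorant of the kernel for our upper bound to hold (Theorem~\ref{thm:tail}).
\item We obtain the exact leading constant in the Gaussian regime (Theorem~\ref{thm:exact}).
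\item We derive the two-sided bounds for derivatives of every order (Corollary~\ref{cor:der}).
\end{enumerate}

Apart from \citet{KSRW19}, the closest work concerns discrete data, and the functional in \eqref{eq:new} comes from there. \citet{CK23} identified the role of $\sup_jq_j\log(j+1)$ for independent binomial proportions, and \citet{BV24} found the exact non-asymptotic order of their largest deviation. \citet{CKL26} treat multinomial vectors, and \citet{KCG24} meet the same type of functional in testing. What is new here is that the KDE, over a continuum of locations and bandwidths, fluctuates to the same order as the histogram. This requires controlling the overlap and the tails of the kernels without losing a logarithm. Localizing over cubes is a standard device for KDEs \citep{EM05}. We combine it with the splitting of a Rademacher sum into large and small terms \citep{MS90} and with a rearrangement argument.

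\section{Notation}
\label{sec:notation}

We write $\|\cdot\|$ for the Euclidean norm, $\B(x,r)$ for the open ball, $|k|=\max_i|k_i|$ for $k\in\mathbb Z^d$, and $Pf=\int f\,dP$. The kernel is a bounded Borel function, scaled so that $|K|\le1$. Put
\[
K_{x,h}(y)=K\Big(\frac{x-y}h\Big),\qquad \kappa(t)=\sup_{\|u\|\ge t}|K(u)|.
\]
Fix a nonempty set $\X\subset\R^d$. Throughout, $\mathcal H$ is either $\{l\}$ or $[l,\infty)$, and every statement holds for both choices. The object of study is
\[
Z_n(l)=\sup_{h\in\mathcal H,\,x\in\X}|\hat p_h(x)-p_h(x)|.
\]
As usual, function classes are taken to be pointwise measurable. The letters $C,c$ denote positive constants that may change from line to line. They do not depend on $n$, $l$, $\delta$ or $P$ unless we say so.

\section{Mass Profile}
\label{sec:profile}

\begin{definition}
The \emph{mass profile} of $P$ at scale $l$ is the nonincreasing rearrangement $q_1(l)\ge q_2(l)\ge\cdots$ of the numbers $P(lz+[0,l)^d)$, $z\in\mathbb Z^d$. Let
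\[
\psi(\mu,L)=\frac{L}{\log(1+\sqrt{L/\mu})},\qquad\psi(0,L)=0,
\]
and, for $\delta\in(0,1]$,
\[
\Psi_n(l,\delta)=\sup_{j\ge1}\psi\big(nq_j(l),\log(ej/\delta)\big),\quad
\Phi_n(l,\delta)=\min\Big\{1,\frac{\Psi_n(l,\delta)}n\Big\},\quad
S(l)=\sup_{j\ge1}q_j(l)\log(ej).
\]
\end{definition}

The function $\psi$ is of order $\sqrt{\mu L}$ when $\mu\ge L$ and of order $L/\log(eL/\mu)$ when $\mu\le L$. These are the Gaussian and Poisson regimes of a count with mean $\mu$.

\begin{lemma}\label{lem:psi}
The function $\psi$ is nondecreasing in each argument, and:
\begin{enumerate}
\item[(i)] $\psi(t\mu,L)\le\sqrt t\,\psi(\mu,L)$ and $\psi(\mu,tL)\le t\,\psi(\mu,L)$ for $t\ge1$;
\item[(ii)] $\sqrt{\mu L}\le\psi(\mu,L)\le\sqrt{\mu L}+L$;
\item[(iii)] $\psi(\mu T^{-\gamma},L+\log T)\le C_\gamma(\psi(\mu,L)+1)$ for $L,T\ge1$ and $\gamma>0$.
\end{enumerate}
\end{lemma}

The next lemma shows that averaging the profile costs only a constant. Write $\bar q_J=(q_1+\dots+q_J)/J$.

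\begin{lemma}\label{lem:profile}
With a universal constant $C$:
\begin{enumerate}
\item[(i)] $1/2\le\Psi_n(l,\delta)\le\log(e/\delta)\Psi_n(l,1)$;
\item[(ii)] $\psi(n\bar q_J,\log(eJ/\delta))\le C\Psi_n(l,\delta)$ and $\bar q_J\log(eJ)\le CS(l)$ for all $J\ge1$;
\item[(iii)] $\sqrt{nS(l)}\le\Psi_n(l,1)\le C\big(\sqrt{nS(l)}+\log(en)\big)$;
\item[(iv)] $q_1\le S(l)\le q_1\log(e/q_1)\le1$.
\end{enumerate}
\end{lemma}

\citet{KSRW19} define $\dv$ as the supremum of those $s\ge0$ for which $\sup_{x\in\X}P(\B(x,r))=O(r^s)$ as $r\to0$. It is the exponent of $S(l)$.

\begin{proposition}\label{prop:dim}
If $\X\supset\mathrm{supp}(P)$, then $\dv=\liminf_{l\to0}\log S(l)/\log l$.
\end{proposition}

\section{Uniform convergence of the Kernel Density Estimator}
\label{sec:upper}

We make two assumptions on the kernel. The first is Assumption~4 of \citet{KSRW19}.

\begin{assumption}\label{ass:vc}
There are $A\ge e$ and $\nu\ge1$ such that, for every probability measure $P'$ and every $\epsilon\in(0,1]$, the class $\{K_{x,h}:x\in\X,\ h\ge l\}$ can be covered by $(A/\epsilon)^\nu$ balls of radius $\epsilon$ in $L_2(P')$.
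\end{assumption}

For the second, let $\Delta_0=[0,4)$ and $\Delta_m=[2^{2^m},2^{2^{m+1}})$ for $m\ge1$, and set
\[
\T(g)=\sum_{m\ge0}\Big(\int_{\Delta_m}g(t)^2t^{d-1}\,dt\Big)^{1/2}.
\]

\begin{assumption}\label{ass:tail}
$\T(\kappa)<\infty$.
\end{assumption}

By the Cauchy--Schwarz inequality, Assumption~\ref{ass:tail} holds if $\int^\infty\kappa(t)^2t^{d-1}(\log\log t)^{1+\eta}dt<\infty$ for some $\eta>0$. In particular it holds if $|K(u)|=O(\|u\|^{-b})$ for some $b>d/2$. The Gaussian, Epanechnikov and uniform kernels satisfy both assumptions. The next lemma gives a further supply.

\begin{lemma}\label{lem:step}
Suppose there are $B,b>0$ such that, for each $\epsilon\in(0,1]$, $K$ is uniformly within $\epsilon$ of a function $K_\epsilon:\R^d\to[-1,1]$ that is constant on the cells of a product partition with at most $B\epsilon^{-b}$ intervals per axis. Then Assumption~\ref{ass:vc} holds for $\X=\R^d$, with $A,\nu$ independent of $l$. This applies to every H\"older continuous kernel that satisfies Assumption~\ref{ass:tail}.
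\end{lemma}

\subsection{Uniformity on a ray of bandwidths}

\begin{theorem}\label{thm:upper}
Under Assumptions~\ref{ass:vc} and~\ref{ass:tail}, for every $P$, $n\ge1$, $l>0$ and $\delta\in(0,1]$,
\[
\PP\big(Z_n(l)>Cl^{-d}\Phi_n(l,\delta)\big)\le\delta,\qquad\E Z_n(l)\le Cl^{-d}\Phi_n(l,1).
\]
The constant $C$ depends only on $d$, $A$, $\nu$ and $\T(\kappa)$.
\end{theorem}

The bound \eqref{eq:old} uses only balls centered in $\X$, and it allows slower kernel tails when $\dv<d$. Our method covers that setting too.

\begin{theorem}\label{thm:vol}
Let Assumption~\ref{ass:vc} hold and let $0<s\le d$. Suppose that $P(\B(x,r))\le Mr^s$ for all $x\in\X$ and $r>0$, and that $\int_0^\infty\kappa(t)^2t^{s-1}dt<\infty$. Then for $l,\delta\in(0,1]$, with probability at least $1-\delta$,
\[
Z_n(l)\le\frac{C}{nl^d}\,\psi\Big(nl^s,\log\frac e{\delta l}\Big),
\]
where $C$ depends on $d,A,\nu,s,M$ and $\kappa$. Under Assumption~\ref{ass:vc} alone, $Z_n(l)\le C\psi(n,\log(e/\delta))/(nl^d)$ with probability at least $1-\delta$, for all $l>0$.
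\end{theorem}

Taking $s=\dv-\epsilon$, or $s=\dv$ under Assumption~1 of \citet{KSRW19}, and applying Lemma~\ref{lem:psi}(ii) gives \eqref{eq:old}. The last sentence of the theorem covers $\dv=0$.

\subsection{Necessity of the tail condition}

One might hope to replace Assumption~\ref{ass:tail} by $\int\kappa(t)^2t^{d-1}dt<\infty$, the integrability condition of \citet{KSRW19} in dimension $d$. This is not possible.

\begin{theorem}\label{thm:tail}
Let $g:[0,\infty)\to[0,1]$ be nonincreasing, $\X=\R^d$ and $l=1$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\T(g)<\infty$.
\item[(ii)] Every kernel that satisfies Assumption~\ref{ass:vc} and $|K(u)|\le g(\|u\|)$ has $\sup_{P,n}\E Z_n(1)/\Phi_n(1,1)<\infty$.
\end{enumerate}
\end{theorem}

For instance, if $g(t)=t^{-d/2}(\log t)^{-1/2}(\log\log t)^{-1}$ for large $t$, then $g(\|\cdot\|)$ is square integrable but $\T(g)=\infty$. Block conditions of this kind are classical for random Fourier series \citep{Kahane85}, and our counterexample is modeled on that theory.

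\section{Lower bound for the convergence of the Kernel Density Estimator}
\label{sec:lower}

If $P$ is a point mass then $Z_n(l)=0$, so a lower bound needs $P$ to be somewhat spread out.

\begin{assumption}\label{ass:spread}
For some $\theta<1$, one of the following holds.
\begin{enumerate}
\item[(a)] $\X=\R^d$, $K$ is not almost everywhere zero, and $\sup_xP(\B(x,l))\le\theta$.
\item[(b)] $\X\supset\mathrm{supp}(P)$, $|K|\ge2c_K>0$ on some ball $\B(0,r_0)$, and $\sup_xP(\B(x,r_Kl))\le\theta$, where $r_K$ is fixed so that $\kappa(r_K)\le c_K$.
\end{enumerate}
\end{assumption}

Every $P$ other than a point mass meets the condition on balls for all small $l$.

\begin{theorem}\label{thm:lower}
Under Assumptions~\ref{ass:vc}--\ref{ass:spread} there is $c>0$, depending only on $d$, $K$ and $\theta$, such that for all $n\ge1$ and $\delta\in(0,1]$,
\[
\PP\big(Z_n(l)\ge cl^{-d}\Phi_n(l,\delta)\big)\ge c\delta .
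\]
Hence $\E Z_n(l)\asymp l^{-d}\Phi_n(l,1)$. Moreover, for each $\delta\in(0,1)$ there is $C_\delta$, depending also on $d,K,A,\nu,\theta$, such that $n\Phi_n(l,1)\ge C_\delta$ implies
\[
\PP\big(Z_n(l)\ge C_\delta^{-1}l^{-d}\Phi_n(l,1)\big)\ge1-\delta .
\]
\end{theorem}

Multiplying $\delta$ by a constant changes $\Phi_n(l,\delta)$ by at most a constant factor. So for all $\delta$ below a constant, the $(1-\delta)$-quantile of $Z_n(l)$ is of order $l^{-d}\Phi_n(l,\delta)$. The order is the same for the ray $[l,\infty)$ as for its endpoint.

In the following examples $\X=\R^d$, $K$ is not almost everywhere zero and satisfies Assumptions~\ref{ass:vc} and~\ref{ass:tail}, $l$ is small, and constants may depend on $P$.

\begin{example}[The logarithm is present]\label{ex:regular}
Suppose $P(\B(x,r))\le Mr^s$ for all $x,r$, where $s>0$, and $\liminf_{r\to0}r^{-s}P(\B(x,r))>0$ on a set of positive probability. This includes bounded densities on compact smooth $s$-dimensional submanifolds. There is a set of positive probability on which $P(\B(x,l))\ge cl^s$ for all small $l$. It meets at least $cl^{-s}$ cubes, so at least $c'l^{-s}$ cubes have mass at least $c'l^s$. Together with Theorem~\ref{thm:vol} this gives
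\[
\E Z_n(l)\asymp l^{-d}\min\{1,\psi(nl^s,\log(1/l))/n\}.
\]
When $nl^s\ge\log(1/l)$, this is of order $\sqrt{\log(1/l)/(nl^{2d-s})}$.
\end{example}

\begin{example}[The logarithm is absent]\label{ex:pole}
Let $P$ have density proportional to $\|x\|^{-\beta}$ on the unit ball, with $0<\beta<d$, so that $\dv=d-\beta$. For this distribution \citet[Example~18]{KSRW19} leave a gap of $\sqrt{\log(1/l)}$. Here $q_1\asymp l^{d-\beta}$ and $q_j\le Cl^{d-\beta}j^{-\beta/d}$. Lemma~\ref{lem:psi}(iii) with $T=j$ gives
\[
\E Z_n(l)\asymp(nl^{d+\beta})^{-1/2}\qquad\text{whenever }nl^{d-\beta}\ge1 .
\]
\end{example}

\begin{example}[The logarithm is too small]
Let $P$ have density proportional to $\log^b(e/\|x\|)$ on the unit ball, with $b>0$. Then $\dv=d$, and \eqref{eq:old} applies only with $\epsilon>0$. We have $q_j\asymp l^d\log^b(1/l)$ for $j\le l^{-d/2}$, so $S(l)\asymp l^d\log^{1+b}(1/l)$ by Lemma~\ref{lem:profile}(iv). Thus $\E Z_n(l)\asymp\sqrt{\log^{1+b}(1/l)/(nl^d)}$ whenever $nS(l)\ge\log^2(en)$.
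\end{example}

\subsection{The leading constant}

For each cube $Q=lz+[0,l)^d$ that meets $\X$, let
\[
\sigma^2(Q)=\sup_{x\in Q\cap\X,\ h\in\mathcal H}(l/h)^{2d}\,PK_{x,h}^2 .
\]
Arrange these numbers as $\sigma_1\ge\sigma_2\ge\cdots$, padding with zeros, and put $\Gamma(l)=\sup_j\sigma_j\sqrt{2\log j}$.

\begin{theorem}\label{thm:exact}
Let Assumptions~\ref{ass:vc} and~\ref{ass:tail} hold with fixed $A,\nu$. Let $l$ and $P$ vary with $n\to\infty$ so that $nS(l)/\log^2n\to\infty$ and $S(l)/q_1(l)\to\infty$. Then
\[
\sqrt n\,l^dZ_n(l)=\Gamma(l)+o_{\PP}\big(\sqrt{S(l)}\big).
\]
If Assumption~\ref{ass:spread} also holds with fixed $\theta$, then $\sqrt n\,l^dZ_n(l)/\Gamma(l)\to1$ in probability.
\end{theorem}

This is a counterpart, in probability and for general $P$, of the exact law of \citet{GG02}. The condition $S/q_1\to\infty$ cannot be dropped. Suppose that $S/q_1$ stays bounded while the other hypotheses hold. Then $\sqrt n\,l^dZ_n(l)/\sqrt{S(l)}$ is bounded in probability by Theorem~\ref{thm:upper}. By Theorem~\ref{thm:lower} it exceeds each fixed level with probability bounded away from zero, for large $n$. So no deterministic normalization makes it converge to $1$.

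\section{Uniform convergence of the Derivatives of the Kernel Density Estimator}

Let $\alpha$ be a multi-index of order $|\alpha|_1=\sum_i\alpha_i$, and let $K$ have bounded continuous derivatives up to that order. Then $D^\alpha\hat p_h-D^\alpha p_h$ is $h^{-|\alpha|_1}$ times the centered KDE with kernel $D^\alpha K$. Its supremum over $h\ge l$ and $x\in\X$ therefore lies between the two versions of $l^{-|\alpha|_1}Z_n(l)$ for that kernel, with $\mathcal H=\{l\}$ and with $\mathcal H=[l,\infty)$. Our theorems allow signed kernels, so we obtain the following.

\begin{corollary}\label{cor:der}
If a nonzero multiple of $D^\alpha K$ satisfies the hypotheses of Theorem~\ref{thm:upper} or Theorem~\ref{thm:lower}, then the conclusions of that theorem hold for $\sup_{h\in\mathcal H,x\in\X}|D^\alpha\hat p_h(x)-D^\alpha p_h(x)|$, with $l^{-d-|\alpha|_1}$ in place of $l^{-d}$.
\end{corollary}

\appendix
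\clearpage
\section*{\centerline{SUPPLEMENTARY MATERIAL}}

\section{Background}

For a class $\mathcal G$ of functions bounded by $1$, write $U(\mathcal G)=\sup_{g\in\mathcal G}|\sum_{i\le n}(g(X_i)-Pg)|$. Let $\varepsilon_i$ be independent random signs. We use the following standard facts.

\begin{enumerate}
\item[(F1)] For convex nondecreasing $\varphi$, $\E\varphi(U(\mathcal G))\le\E\varphi(2\sup_g|\sum_i\varepsilon_ig(X_i)|)$ \citep[Lemma~2.3.1]{VW96}.
\item[(F2)] Let $V$ be a set of vectors with $|v_i|\le F_i$, and let $N(u)$ be its Euclidean covering number. Put $D^2=\sum F_i^2$ and $G=\sup_{v\in V}|\sum\varepsilon_iv_i|$. Dudley's bound and the bounded differences inequality give $\E G\le C\int_0^D\sqrt{\log2N(u)}\,du$ and $\E e^{tG}\le e^{t\E G+t^2D^2/2}$ \citep[Chapters~6 and~13]{BLM13}.
\item[(F3)] If $\sup_gPg^2\le\tau^2$ and $U=U(\mathcal G)$, then $\mathrm{Var}\,U\le n\tau^2+4\E U$ \citep[Chapter~11]{BLM13}. Also $U\le\E U+\sqrt{2L(n\tau^2+4\E U)}+2L$ with probability at least $1-e^{-L}$ \citep{Bousquet02}.
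\item[(F4)] Independent symmetric random vectors $V_j$ in a normed space satisfy L\'evy's inequality $\PP(\max_j\|V_j\|\ge t)\le2\PP(\|\sum_jV_j\|\ge t)$ \citep[Proposition~2.3]{LT91}.
\item[(F5)] If $(N_j)$ is multinomial and the $\varphi_j\ge0$ are nonincreasing, then $\E\prod_j\varphi_j(N_j)\le\prod_j\E\varphi_j(N_j)$ \citep{JP83}.
\item[(F6)] If $L_n\to\infty$ and $L_n^{-1}\log\E e^{tL_nY_n}\to t^2/2$ for all real $t$, then $L_n^{-1}\log\PP(Y_n>y)\to-y^2/2$ for $y>0$ (G\"artner--Ellis theorem; \citealp[Theorem~2.3.6]{DZ98}).
\end{enumerate}

\section{Proofs for Section~\ref{sec:profile}}

\begin{proof}[Proof of Lemma~\ref{lem:psi}]
Let $x=\sqrt{L/\mu}$. The inequalities $x/(1+x)\le\log(1+x)\le x$ give (ii). They also show that $w=x/(2(1+x)\log(1+x))$ lies in $(0,1/2]$. The derivatives of $\log\psi$ with respect to $\log\mu$ and $\log L$ are $w$ and $1-w$. This gives monotonicity and (i).

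Part (iii) follows from (i) if $\log T\le L$. Otherwise its left side is at most $2\psi(\mu T^{-\gamma},\log T)$, and $\log T>1$. If $\mu\le T^{\gamma/2}$, this is at most $2\log T/\log T^{\gamma/4}=8/\gamma$. If $\mu>T^{\gamma/2}$, then (ii) bounds it by $2\sqrt{\mu T^{-\gamma}\log T}+2\log T\le C_\gamma\sqrt\mu\le C_\gamma\psi(\mu,L)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
(i) Since $\sum q_j=1$, some $j$ has $q_j\ge1/(2j^2)$. For this $j$ we have $\psi(nq_j,\log(ej))\ge1/2$, because $1+j\sqrt{2\log(ej)}\le(ej)^2$. The upper bound follows from $\log(ej/\delta)\le\log(e/\delta)\log(ej)$.

(ii) Since $\sum_{j\le J}(J/j)^{1/2}\le2J$, some $j\le J$ has $\bar q_J\le2q_jT^{-1/2}$, where $T=J/j$. The first claim follows from Lemma~\ref{lem:psi}(iii) and part (i). For the second, $\bar q_J\log(eJ)\le2q_jT^{-1/2}(\log(ej)+\log T)\le CS$.

(iii) Lemma~\ref{lem:psi}(ii) gives the lower bound, and it bounds the terms with $j\le n$. For $j>n$ put $T=j/n$. As $q_j\le1/j$, the $j$th term is at most $\psi(1/T,\log(en)+\log T)\le C\log(en)$.

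(iv) Use $j\le1/q_j$ and the monotonicity of $t\log(e/t)$ on $(0,1]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dim}]
A ball of radius $l$ meets at most $3^d$ cubes. Conversely, a cube splits into $C_d$ pieces of diameter less than $l$, and a piece of positive mass contains a point of $\X$. Hence $q_1(l)\asymp\sup_{x\in\X}P(\B(x,l))$, and $\dv=\liminf_{l\to0}\log q_1(l)/\log l$. Finally $q_1(l)\ge c_Pl^d$ for $l\le1$, so Lemma~\ref{lem:profile}(iv) gives $\log S(l)=\log q_1(l)+O(\log\log(1/l))$.
\end{proof}

\section{Uniform convergence on a function class}

The entropy term in the next lemma involves the smallest value of the envelope and not the variance. This is what removes $\log(1/l)$.

\begin{lemma}\label{lem:local}
Let $\F$ be a class of functions bounded by $1$ with the covering property of Assumption~\ref{ass:vc}. Let $W$ be a Borel set and $F:W\to[\eta,b]$ a Borel function, where $0<\eta\le b\le1$, such that $|f|\le F$ on $W$ for all $f\in\F$. Put
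\[
v=\int_WF^2\,dP,\qquad L_0=\nu\log(A/\eta),\qquad U=U(\{f1_W:f\in\F\}).
\]
Then, with a universal constant $C$, $\E U\le C\sqrt{nvL_0}$ and
\[
\PP\big(U>Cb\,\psi(nv/b^2,L)\big)\le e^{-L}\qquad\text{for all }L\ge L_0 .
\]
\end{lemma}

\begin{proof}
We may assume $v>0$. Extend $F$ by zero outside $W$ and put $F_i=F(X_i)$. Fix the sample and a set $I\subset\{i:X_i\in W\}$, and let $D^2=\sum_{i\in I}F_i^2$. Then $\eta^2|I|\le D^2\le|I|$. For $u\le D$, the vectors $(f(X_i))_{i\in I}$ are covered by $(A\sqrt{|I|}/u)^\nu\le(AD/(\eta u))^\nu$ Euclidean balls of radius $u$. By (F2),
\begin{equation}\label{eq:dudley}
\E_\varepsilon\sup_f\Big|\sum_{i\in I}\varepsilon_if(X_i)\Big|\le CD\sqrt{L_0}.
\end{equation}
Taking $I=\{i:X_i\in W\}$ and using (F1) and Jensen's inequality bounds $\E U$.

Now let $\lambda>0$ and $I=\{i:X_i\in W,\ \lambda F_i\le1\}$. Bound each term outside $I$ by $F_i$, and apply (F2) and \eqref{eq:dudley} to the others. With $\phi(t)=\min(t,t^2)$ and a universal $C_0\ge1$,
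\begin{align*}
\E_\varepsilon\exp\Big(2\lambda\sup_f\Big|\sum_i\varepsilon_i(f1_W)(X_i)\Big|\Big)
&\le\exp\Big(2\sum_{i\notin I}\lambda F_i+C\lambda D\sqrt L+2\lambda^2D^2\Big)\\
&\le\exp\Big(C_0L+C_0\sum_i\phi(\lambda F_i)\Big).
\end{align*}
Let $C_1=e^{C_0}$. Considering $t\le1$ and $t\ge1$ separately shows that $e^{C_0\phi(t)}-1\le(e^{C_1t}-1)^2$ for $t\ge0$. By convexity, $e^{C_1\lambda F}-1\le(F/b)(e^{C_1\lambda b}-1)$. Put $\mu=nv/b^2$. Then (F1) and independence yield
\[
\E e^{\lambda U}\le\exp\big(C_0L+\mu(e^{C_1\lambda b}-1)^2\big).
\]
Choose $\lambda$ so that $C_1\lambda b=\log(1+\sqrt{L/\mu})$. The right side becomes $e^{(C_0+1)L}$. By Markov's inequality, $U\le(C_0+2)L/\lambda=(C_0+2)C_1b\,\psi(\mu,L)$ with probability at least $1-e^{-L}$.
\end{proof}

\section{Proofs for Section~\ref{sec:upper}}
\label{app:upper}

Dividing the data, $\X$ and the bandwidths by $l$ multiplies $Z_n(l)$ by $l^d$ and preserves the profile and the assumptions. From now on we work in these units, so that the smallest bandwidth is $1$. We write $Z$, $\Psi$ and $S$ for the resulting quantities, and $Q_z=z+[0,1)^d$.

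\subsection{Decomposition into shells}

We have $nZ=U(\F)$ with $\F=\{h^{-d}K_{x,h}:x\in\X,\ h\in\mathcal H\}$. Covering the factor $h^{-d}\in[0,1]$ by a grid shows that $\F$ has the covering property with constants $4A$ and $\nu+1$. For each $z$ such that $Q_z$ meets $\X$, let $\F_z$ be the subclass with $x\in Q_z$. Define
\[
\kappa^\sharp(t)=\sup_{h\ge1}h^{-d}\kappa(t/h),\qquad a_i=\max\{\kappa^\sharp((i-1)_+),\,(1+i)^{-d}\}.
\]
The sequence $a_i$ is nonincreasing, $a_0=1$, and every $f\in\F_z$ satisfies $|f|\le a_{|k|}$ on $Q_{z+k}$. Splitting $h$ dyadically gives
\begin{equation}\label{eq:sharp}
\kappa^\sharp(t/2)\le\sum_{j\ge0}2^{-jd}\kappa(t/2^{j+2}).
\end{equation}

Fix an integer $R\ge2$ and let $R_m=R^{2^m}$. Partition $\mathbb Z^d$ into the shells $\Lambda_0=\{|k|<R_1\}$ and $\Lambda_m=\{R_m\le|k|<R_{m+1}\}$, $m\ge1$. Put $b_m=\max_{k\in\Lambda_m}a_{|k|}$ and
\[
W_{z,m}=\bigcup_{k\in\Lambda_m}Q_{z+k},\qquad v_{z,m}=\sum_{k\in\Lambda_m}a_{|k|}^2P(Q_{z+k}),\qquad U_{z,m}=U(\{f1_{W_{z,m}}:f\in\F_z\}).
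\]
Let $v^*_{i,m}$ be the $i$th largest of the summable family $(v_{z,m})_z$. Clearly
\begin{equation}\label{eq:split}
nZ\le\sum_{m\ge0}\sup_zU_{z,m}.
\end{equation}

\begin{lemma}\label{lem:shell}
Under Assumption~\ref{ass:vc}, with probability at least $1-\delta$, for all $m\ge0$,
\[
\sup_zU_{z,m}\le Cb_m\sup_{i\ge1}\psi\big(nv^*_{i,m}/b_m^2,\ \log(eiR_m/\delta)\big),
\]
where $C$ depends only on $d,A,\nu$.
\end{lemma}

\begin{proof}
On $W_{z,m}$ the envelope takes values in $[R_m^{-2d},b_m]$. Apply Lemma~\ref{lem:local} to the cube of rank $i$ with $L=C'\log(eiR_m/\delta)$, where $C'\ge2$ is so large that $L\ge(\nu+1)\log(4AR_m^{2d})$. The failure probabilities add up to at most $\sum_{i,m}(\delta/(eiR_m))^2\le\delta$. Lemma~\ref{lem:psi}(i) absorbs $C'$. Cubes with $v_{z,m}=0$ have $U_{z,m}=0$ almost surely.
\end{proof}

\begin{lemma}\label{lem:average}
Let $w:\mathbb Z^d\to[0,\beta^2/M]$ satisfy $\sum_kw(k)\le\beta^2$, where $M\ge1$ is an integer. Then the $i$th largest of the numbers $\sum_kw(k)P(Q_{z+k})$, $z\in\mathbb Z^d$, is at most $\beta^2\bar q_{\max(i,M)}$.
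\end{lemma}

\begin{proof}
Let $J=\max(i,M)$. The average of any $i$ of these numbers has the form $\sum_yc_yP(Q_y)$, with $\sum_yc_y\le\beta^2$ and $0\le c_y\le\min(\beta^2/i,\beta^2/M)=\beta^2/J$. Such a sum is largest when the weight $\beta^2/J$ is placed on each of the $J$ heaviest cubes.
\end{proof}

\subsection{Proofs of the upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $R=2$ and put $\beta_m^2=\sum_{k\in\Lambda_m}a_{|k|}^2+R_m^db_m^2$.

\emph{Step 1: $\sum_m\beta_m\le C(1+\T(\kappa))$.} The functional $\T$ is monotone and subadditive. For $\sigma\ge1$, the interval $\sigma\Delta_m$ meets at most two of the $\Delta_j$ if $m\ge1$, and at most $C(1+\log\sigma)$ of them if $m=0$. Split $g$ over the intervals $\Delta_m$ and apply the Cauchy--Schwarz inequality to each piece. This gives
\begin{equation}\label{eq:dilate}
\T(g(\cdot/\sigma))\le C\sigma^{d/2}(1+\log\sigma)\,\T(g).
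\end{equation}
By \eqref{eq:sharp} it follows that $\T(\kappa^\sharp(\cdot/2))\le C\T(\kappa)$. For $i\ge3$ and $t\in[i,i+1)$ we have $a_i\le\kappa^\sharp(t/2)+t^{-d}$, and at most $Ci^{d-1}$ lattice points have $|k|=i$. Hence $\sum_m(\sum_{\Lambda_m}a_{|k|}^2)^{1/2}\le C(1+\T(\kappa))$. Finally, for $m\ge1$ the shell $\Lambda_{m-1}$ has at least $R_m^d$ points, so $R_m^db_m^2\le\sum_{\Lambda_{m-1}}a_{|k|}^2$.

\emph{Step 2: one shell.} Lemma~\ref{lem:average} with $M=R_m^d$ gives $v^*_{i,m}\le\beta_m^2\bar q_J$, where $J=\max(i,R_m^d)$. Also $\log(eiR_m/\delta)\le2\log(eJ/\delta)$ and $\beta_m\ge b_m$. By Lemmas~\ref{lem:psi}(i) and~\ref{lem:profile}(ii),
\[
b_m\psi\big(nv^*_{i,m}/b_m^2,\log(eiR_m/\delta)\big)\le2\beta_m\psi\big(n\bar q_J,\log(eJ/\delta)\big)\le C\beta_m\Psi .
\]
So Lemma~\ref{lem:shell} shows that, with probability at least $1-\delta$,
\begin{equation}\label{eq:shellbound}
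\sup_zU_{z,m}\le C\beta_m\Psi_n(l,\delta)\qquad\text{for all }m\ge0 .
\end{equation}

The first claim follows from \eqref{eq:split}, \eqref{eq:shellbound}, Step~1 and the trivial bound $Z\le2$. The second follows by integrating the tail, using Lemma~\ref{lem:profile}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vol}]
The last sentence is Lemma~\ref{lem:local} with $W=\R^d$ and $F=1$.

For the main claim, keep the letter $l$ for the original bandwidth. In the new units, $P(\B(x,r))\le Ml^sr^s$ for $x\in\X$. By \eqref{eq:sharp} and Minkowski's inequality, $\int\kappa^\sharp(t)^2t^{s-1}dt<\infty$. Monotonicity then gives $\sum_{j\ge0}2^{js}a^2_{\lfloor2^{j-1}\rfloor}\le C$, and so $a_i\le Ci^{-s/2}$. If $Q_z$ meets $\X$, the cubes $Q_{z+k}$ with $|k|<2^j$ have total mass at most $Cl^s2^{js}$. Therefore $v_{z,0}\le Cl^s$.

Take $R=\lceil2/l\rceil$ and $L=\log(e/(\delta l))$. Let $\omega_0=Cl^s$ with $C\ge1$, let $\omega_m=1$ for $m\ge1$, and let $H_m=(2R_{m+1})^d$. Since $\sum_zv_{z,m}\le b_m^2H_m$, we have
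\[
v^*_{i,m}/b_m^2\le\min(\omega_m,H_m/i)=\omega_m/T,\qquad T=\max(1,i\omega_m/H_m).
\]
Also $i\le TH_m/\omega_m$, so $\log(eiR_m/\delta)\le C2^mL+\log T$. By Lemmas~\ref{lem:shell} and~\ref{lem:psi}, with probability at least $1-\delta$,
\[
nZ\le C\sum_{m\ge0}2^mb_m\big(\psi(n\omega_m,L)+1\big)\le C\big(\psi(nl^s,L)+1\big)\Big(1+\sum_{m\ge1}2^m(R_ml)^{-s/2}\Big).
\]
Here we used $b_m\le CR_m^{-s/2}$ and $\psi(n,L)\le l^{-s/2}\psi(nl^s,L)$. The series is bounded because $R_ml\ge2^{2^m}$. Finally $\psi(nl^s,L)\ge\psi(l^s,\log(e/l))\ge c$.
\end{proof}

\subsection{Proofs concerning the kernel}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Let $M=B\epsilon^{-b}$, and let $G_i(t)\in[1,M]$ be the position, counted from the left, of the interval on the $i$th axis that contains $t$. Then
\[
|K(u)-K(u')|\le2\epsilon+2\sum_{i\le d}|G_i(u_i)-G_i(u_i')|.
\]
The functions $y\mapsto G_i((x_i-y_i)/h)$ are obtained by applying a monotone function to elements of a two-dimensional vector space. They form a VC-subgraph class of universally bounded index, so they can be split into $(CdM/\epsilon)^C$ sets of $L_2(P')$-diameter at most $\epsilon/(2d)$ \citep[Lemmas~2.6.15, 2.6.18 and Theorem~2.6.7]{VW96}. Intersecting the $d$ resulting partitions of the parameters $(x,h)$ splits the kernel class into $(CdM/\epsilon)^{Cd}$ sets of diameter at most $3\epsilon$.

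Assumption~\ref{ass:tail} and monotonicity imply $\kappa(t)\le Ct^{-d/2}$. For a H\"older kernel we can therefore truncate to a cube of side $C\epsilon^{-2/d}$ and discretize on a mesh that is a power of $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Theorem~\ref{thm:upper} shows that (i) implies (ii). Suppose $\T(g)=\infty$. It suffices to treat $\mathcal H=\{1\}$.

We may assume $g(t)\le t^{-d/2}$. Indeed, if $g(t_0)>t_0^{-d/2}$ for arbitrarily large $t_0$, then $\min(g(t),t^{-d/2})\ge t_0^{-d/2}$ on $[t_0/2,t_0]$, and the terms of $\T(\min(g,t^{-d/2}))$ do not tend to zero. Otherwise taking the minimum changes only finitely many terms.

\emph{The kernel.} Use the shells with $R=2$. Put $g_k=g(\sqrt d(|k|+1))$ and $w_m^2=\sum_{k\in\Lambda_m}g_k^2$. For $m\ge1$ we have $w_m^2\ge c\int_{\Delta_m}g(2\sqrt d\,t)^2t^{d-1}dt$, so $\sum_mw_m=\infty$ by \eqref{eq:dilate}. Also $g_k^2\le R_m^{-d}$ on $\Lambda_m$. Assigning points one by one to the currently lightest part, split $\Lambda_m$ into $2^m$ parts $\Pi_r$, indexed by $2^m\le r<2^{m+1}$, with
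\[
\sum_{k\in\Pi_r}g_k^2\ge2^{-m}w_m^2-R_m^{-d}.
\]
Let $\varrho_r(t)=(-1)^{\lfloor2^rt\rfloor}$ be the $r$th Rademacher function. Define $K(u)=g_k\varrho_r(u_1-k_1)$ for $u\in Q_k$ and $k\in\Pi_r$, and $K=0$ on the cubes indexed by $\Lambda_0$. Then $|K(u)|\le g(\|u\|)$.

On the union of the cubes with $|k|<R_{m+1}$, the kernel is constant on the cells of a grid of mesh $1/R_{m+1}$. Outside that union, $|K|\le R_{m+1}^{-d/2}$. The least $m$ with $R_{m+1}^{-d/2}\le\epsilon$ has $R_{m+1}\le4\epsilon^{-4/d}$. So Lemma~\ref{lem:step} gives Assumption~\ref{ass:vc}.

\emph{The distribution.} Fix $M\ge2$. Let $P$ put mass $\lambda2^{-m}$ at $-k$ for each $k\in\Lambda_m$ and $1\le m\le M$, where $\lambda$ is the normalizing constant. An atom of mass $\lambda2^{-m}$ has rank at most $(2R_{m+1})^d$, so $S\le C\lambda$. By Lemma~\ref{lem:profile}(iii), $\limsup_n\sqrt n\,\Phi_n(1,1)\le C\sqrt\lambda$.

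Let $f_r(-k)=g_k1\{k\in\Pi_r\}$. For $x\in[0,1)^d$ we have $K_{x,1}=\sum_r\varrho_r(x_1)f_r$ on the support of $P$. The Rademacher functions realize every finite sign pattern, so
\[
nZ\ge\sum_r\Big|\sum_{i\le n}(f_r(X_i)-Pf_r)\Big|.
\]
If $\Pi_r\subset\Lambda_m$ with $m<M$, the support of $f_r$ has mass at most $1/2$, since the last shell is the heaviest. By the Cauchy--Schwarz inequality,
\[
\mathrm{Var}f_r(X_1)\ge\tfrac12Pf_r^2\ge\tfrac12\lambda2^{-m}(2^{-m}w_m^2-R_m^{-d}).
\]
The central limit theorem now gives
\[
\liminf_n\sqrt n\,\E Z\ge c\sqrt\lambda\sum_{m=1}^{M-1}\big(w_m-2^{m/2}R_m^{-d/2}\big).
\]
The sum tends to infinity with $M$, so (ii) fails.
\end{proof}

\section{Proofs for Section~\ref{sec:lower}}

We keep the units of Appendix~\ref{app:upper}. Let $Q_{(j)}$ be the cube of mass $q_j$.

\begin{lemma}\label{lem:separate}
Under Assumptions~\ref{ass:tail} and~\ref{ass:spread} there are $c_0=c_0(d,K,\theta)\in(0,1]$ and points $x_j\in\X$ such that the disjoint sets
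\[
E_j=\{(y,y'):y\in Q_{(j)},\ |K(x_j-y)-K(x_j-y')|\ge c_0\}
\]
satisfy $(P\otimes P)(E_j)\ge c_0q_j$.
\end{lemma}

\begin{proof}
Assume $q_j>0$. In case (b), choose a subcube of $Q_{(j)}$ of diameter less than $r_0$ and mass at least $cq_j$, and let $x_j$ be a point of $\mathrm{supp}(P)$ in it. If $y$ lies in this subcube and $y'\notin\B(x_j,r_K)$, the kernel values differ by at least $c_K$. Such pairs have mass at least $c(1-\theta)q_j$.

In case (a), $K\in L_2(\R^d)$. We claim that for some $\rho$ and $c$,
\begin{equation}\label{eq:shift}
\|K-K(\cdot+w)\|_{L_2(\B(0,\rho))}\ge c\qquad\text{for all }\|w\|\ge1 .
\end{equation}
Choose $\rho_0\ge1$ so that the $L_2$ norm of $K$ on $\B(0,\rho_0)$ is at least twice its norm on the complement. Then \eqref{eq:shift} holds for $\|w\|\ge2\rho_0$ and any $\rho\ge\rho_0$. On the compact set $1\le\|w\|\le2\rho_0$, the function $\|K-K(\cdot+w)\|_{L_2(\R^d)}$ is continuous. It is positive because a periodic function in $L_2$ vanishes. The contribution from outside $\B(0,\rho)$ tends to zero uniformly on this set as $\rho\to\infty$. This proves \eqref{eq:shift}.

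Since $|K|\le1$, it follows that for some $c'>0$ and all $\|w\|\ge1$, the set of $u\in\B(0,\rho)$ with $|K(u)-K(u+w)|\ge c'$ has volume at least $c'$. Apply this with $u=x-y$ and $w=y-y'$. The pairs with $y\in Q_{(j)}$ and $\|y-y'\|\ge1$ have mass at least $(1-\theta)q_j$. By Fubini's theorem, some $x_j$ in the $\rho$-neighborhood of $Q_{(j)}$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
It suffices to treat $\mathcal H=\{1\}$.

\emph{Step 1: separating the cubes.} Fix $J$ with $q_J>0$ and let $(X_i')$ be an independent copy of the sample. Define vectors $\xi_i\in\R^J$ by $\xi_i(j)=K(x_j-X_i)-K(x_j-X_i')$. They are independent and symmetric. Also $\|\sum_i\xi_i\|_\infty\le nZ+nZ'$, where $Z'$ is a copy of $Z$. Hence
\begin{equation}\label{eq:sym}
\PP(2nZ\ge t)\ge\tfrac12\PP\Big(\Big\|\sum_i\varepsilon_i\xi_i\Big\|_\infty\ge t\Big).
\end{equation}
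The index sets $I_j=\{i:(X_i,X_i')\in E_j\}$ are disjoint. Condition on both samples, and apply (F4) to the sums over $I_1,\dots,I_J$ and over the remaining indices. This gives
\begin{equation}\label{eq:levy}
\PP(2nZ\ge t)\ge\tfrac14\PP\Big(\max_{j\le J}\Big|\sum_{i\in I_j}\varepsilon_i\xi_i(j)\Big|\ge t\Big).
\end{equation}
The sizes $N_j=|I_j|$ are multinomial counts with means at least $\mu:=c_0nq_J$, and $|\xi_i(j)|\ge c_0$ for $i\in I_j$.

\emph{Step 2: a tail estimate.} We show that for every integer $1\le k\le n$,
\begin{equation}\label{eq:k}
\PP\Big(nZ\ge\frac{c_0}8\sqrt{k\max(k,\mu)}\Big)\ge\frac18\min(1,J\pi),\qquad\pi=\big(44\max(1,k/\mu)\big)^{-k}.
\end{equation}
Let $N=\max(k,\lfloor\mu\rfloor)$. On the event $N_j\ge N$, split $I_j$ into $k$ groups of size at least $N/(2k)$. By the Paley--Zygmund inequality and symmetry, a Rademacher sum exceeds half its standard deviation with probability at least $3/32>1/11$. So, with conditional probability at least $11^{-k}$,
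\[
\sum_{i\in I_j}\varepsilon_i\xi_i(j)\ge c_0\sqrt{Nk/8}\ge\frac{c_0}4\sqrt{k\max(k,\mu)} .
\]
If $\mu\ge k$, then $\PP(N_j\ge N)\ge1/2$, because a binomial variable is at least the integer part of its mean with probability at least $1/2$. If $\mu<k$, take $k$ disjoint blocks of $\lfloor n/k\rfloor$ indices and require each to meet $I_j$. This gives $\PP(N_j\ge k)\ge(1-e^{-\mu/(2k)})^k\ge(\mu/(4k))^k$. In both cases $11^{-k}\PP(N_j\ge N)\ge\pi$.

The sums for different $j$ are conditionally independent. By (F5), the probability that none of them reaches the threshold is at most
\[
\E\prod_{j\le J}\big(1-11^{-k}1\{N_j\ge N\}\big)\le(1-\pi)^J\le1-\tfrac12\min(1,J\pi).
\]
With \eqref{eq:levy} this proves \eqref{eq:k}.

\emph{Step 3: choosing $J$ and $k$.} Choose $J$ so that $L=\log(eJ/\delta)$ satisfies $\psi(nq_J,L)\ge\Psi/2$. Then $\psi(\mu,L)\ge c\Psi$. Let $\Theta=\log(44(1+L/\mu))$. If $\mu\ge L$, then $\Theta\le\log88$ and $\psi(\mu,L)\le2\sqrt{\mu L}$. If $\mu<L$, then $\psi(\mu,L)\le CL/\Theta$. There are three cases.

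If $L\ge\Theta$, take $k=\min(n,\lfloor L/\Theta\rfloor)$. Then $k\le L$, so $\pi\ge e^{-k\Theta}\ge e^{-L}$ and $J\pi\ge\delta/e$. Either $k=n$, or $k\ge L/(2\Theta)$. In both events $\sqrt{k\max(k,\mu)}\ge c\min(n,\psi(\mu,L))$, and \eqref{eq:k} gives the claim.

If $L<\Theta$ and $\mu\ge L$, take $k=1$. Then $\pi=1/44$ and $\psi(\mu,L)\le C\sqrt\mu$, and \eqref{eq:k} again gives the claim.

If $L<\Theta$ and $\mu<L$, then $\Psi\le C$. Replace $J$ by an index with $q_1+\dots+q_J\ge1/2$, so that $\PP(\|\xi_1\|_\infty\ge c_0)\ge c_0/2$. By \eqref{eq:sym} and (F4) applied to the individual summands, $\PP(2nZ\ge c_0)\ge c_0/8$.

Thus $\PP(nZ\ge c\min(n,\Psi))\ge c\delta$ in all cases. Taking $\delta=1$ gives the lower bound on the mean.

\emph{Step 4: high probability.} Let $\varphi=n\Phi_n(l,1)$, so that $\E[nZ]\asymp\varphi$. We have $\sup_xPK_{x,1}^2\le q_1\sum_ka_{|k|}^2\le Cq_1$. By (F3) and Chebyshev's inequality,
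\[
\PP(Z<\E Z/2)\le C\big(nq_1/\varphi^2+1/\varphi\big).
\]
This is at most $\delta$ if $\varphi$ is large and $nq_1\le c\delta\varphi^2$. If instead $nq_1>c\delta\varphi^2$, use the single point $x_1$. By Lemma~\ref{lem:separate}, the variance $\tau^2$ of $K(x_1-X_1)$ is at least $c_0^3q_1/2$. The Berry--Esseen theorem gives
\[
\PP(nZ\le\delta\tau\sqrt n/2)\le\delta/2+C/(\tau\sqrt n).
\]
Since $\tau\sqrt n\ge c\sqrt\delta\,\varphi$, the claim follows when $\varphi$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We use the shells with $R=2$. By Lemma~\ref{lem:profile}, $\Psi_n(l,\delta)\le C\log(e/\delta)\sqrt{nS}$ for large $n$.

\emph{Step 1: truncation.} Fix $m_0\ge1$. Put $\zeta=\sum_{m\ge m_0}\beta_m$ and
\[
W_z=\bigcup_{m<m_0}W_{z,m},\qquad\mathcal G_z=\{f1_{W_z}:f\in\F_z\},\qquad U_z=U(\mathcal G_z),\qquad\tau_z^2=\sup_{g\in\mathcal G_z}Pg^2 .
\]
Let $\tau^*_j$ be the $j$th largest $\tau_z$, and let $\Gamma'=\sup_j\tau^*_j\sqrt{2\log j}$. By \eqref{eq:shellbound}, with probability at least $1-\delta$,
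\[
\big|nZ-\sup_zU_z\big|\le C\zeta\log(e/\delta)\sqrt{nS}.
\]
Next, $0\le\sigma^2(Q_z)-\tau_z^2\le\sum_{m\ge m_0}v_{z,m}$. By Lemma~\ref{lem:average} with $M=1$, the $j$th largest value of the last sum is at most $\zeta^2\bar q_j$. Hence $\sigma_{2j-1}^2\le(\tau_j^*)^2+\zeta^2\bar q_j$. The same lemma gives $\sigma_j^2\le C\bar q_j$. By Lemma~\ref{lem:profile}(ii),
\[
\Gamma'^2\le\Gamma^2\le\Gamma'^2+Cq_1+C\zeta^2S,\qquad\Gamma^2\le CS .
\]
Now $q_1=o(S)$, and $\zeta\to0$ as $m_0\to\infty$. It is therefore enough to prove, for fixed $m_0$, that
\[
\sup_zU_z=\sqrt n\,\Gamma'+o_{\PP}(\sqrt{nS}).
\]
Fix $\epsilon\in(0,1)$. Below, $C'$ may depend on $m_0$ and $\epsilon$. Note that $P(W_z)\le C'q_1$, that $\sum_zP(W_z)\le C'$, and that each $W_z$ meets at most $C'$ of the others.

\emph{Step 2: upper bound.} Consider first the $z$ with $P(W_z)\le n^{-3}$. The probability that some such $W_z$ contains two observations is at most $\sum n^2P(W_z)^2\le C'/n$. Outside this event, all these $z$ have $U_z\le2$.

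At most $C'n^3$ indices remain. Order them by decreasing $\tau_z$, and apply (F3) to the $j$th with $L=(1+\epsilon)\log j+t$. Lemma~\ref{lem:local} gives $\E U_z\le C'\sqrt{nq_1}$. So, with probability at least $1-C'e^{-t}$, all the remaining $z$ satisfy
\[
U_z\le\sqrt{(1+\epsilon)n}\,\Gamma'+C'\big(\sqrt{nq_1(1+t)}+\log n+t\big).
\]
For fixed $t$, the last term is $o(\sqrt{nS})$.

\emph{Step 3: lower bound.} We need only consider those $n$ for which $\Gamma'\ge\epsilon\sqrt S$. Choose $J$ with $2(\tau_J^*)^2\log J\ge(1-\epsilon)\Gamma'^2$. Since $(\tau_J^*)^2\le Cq_1=o(S)$, we have $J\to\infty$. Since $(\tau_J^*)^2\le C'/J$ and $S\ge1/n$, we have $\log J\le C'\log n$.

Among the $J$ indices with the largest $\tau_z$, select at least $J/C'$ whose sets $W_z$ are disjoint. For each, pick $g_z\in\mathcal G_z$ with $s_z^2:=nPg_z^2\ge(1-\epsilon)n(\tau_J^*)^2$. Uniformly in the selected $z$,
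\[
\frac{\log J}{s_z^2}\le C'\frac{\log^2n}{nS}\to0 .
\]
Let $N$ be a Poisson variable with mean $n$, independent of an infinite sample, and let $Y_z=\sum_{i\le N}g_z(X_i)-nPg_z$. The $Y_z$ are independent because the sets $W_z$ are disjoint. For $|\lambda|\le1$,
\[
\log\E e^{\lambda Y_z}=nP(e^{\lambda g_z}-1-\lambda g_z)=\tfrac12\lambda^2s_z^2\,(1+O(|\lambda|)).
\]
So (F6) applies to $Y_z/(s_z\sqrt{\log J})$ with $L_n=\log J$, for any choice of $z$ depending on $n$. Hence, uniformly in $z$,
\[
\PP\big(Y_z>(1-\epsilon)s_z\sqrt{2\log J}\big)\ge J^{-(1-\epsilon)^2+o(1)}.
\]
By independence, $\max_zY_z\ge(1-\epsilon)^2\sqrt n\,\Gamma'$ with probability tending to one.

It remains to return to $n$ observations. Let $n'=|N-n|=O_{\PP}(\sqrt n)$. The difference between $Y_z$ and $\sum_{i\le n}(g_z(X_i)-Pg_z)$ is, up to sign, a centered sum over $n'$ observations, plus $(N-n)Pg_z$. Apply \eqref{eq:shellbound} and Lemma~\ref{lem:profile}(iii) conditionally on $N$, with sample size $n'$. They bound the centered sums by $O_{\PP}(\sqrt{n'S}+\log(e+n'))$, uniformly in $z$. The other term is $O_{\PP}(\sqrt n\,q_1)$, and $q_1\le\sqrt{q_1}=o(\sqrt S)$. Both contributions are $o_{\PP}(\sqrt{nS})$. As $\epsilon$ is arbitrary, the first claim of the theorem follows.

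Under Assumption~\ref{ass:spread}, Theorem~\ref{thm:lower} and Lemma~\ref{lem:profile} give $\PP(\sqrt n\,Z\ge c\sqrt S)\ge c$. The first claim then forces $\Gamma\ge c\sqrt S/2$ for large $n$, and the second claim follows.
\end{proof}

\end{document}
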